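\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{prob}{The $p$-adic Descartes Problem}
\newtheorem*{len}{Lenstra's Theorem}
\newtheorem*{ak}{The Avenda\~no--Krick Bounds}
\newtheorem*{npt}{Newton Polygon Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Sparse Polynomials over $\Q_p$ and Beyond]
{Counting Roots of Sparse Polynomials\\ over $\Q_p$ and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomial with $m$ terms has at most $(p-1)m(m-1)/2$ nonzero
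roots in $\Q_p$ when $p>m$, and that this many simple roots can occur for
every $p$ and $m$. Earlier lower bounds were linear in $m$, e.g.,
$(p-1)(2m-3)$, while the upper bounds of Lenstra and of Avenda\~no and Krick
were at least quadratic. We also treat an arbitrary finite extension $K$ of
$\Q_p$: if $K$ contains $w$ roots of unity, then the maximal number of nonzero
roots is $wm^2/2+O_K(m\log m)$.
\end{abstract}

\maketitle

\section{Introduction}

Descartes' Rule of Signs shows that a real polynomial with $m$ terms has at
most $2(m-1)$ nonzero real roots, and simple examples attain this number. Over
the Laurent series field $\mathbb{F}_q((T))$ the optimal count is also known:
Poonen proved that there are at most $q^{m-1}$ distinct roots, and that
equality can hold \cite{poonen}. For $p$-adic fields, Lenstra gave an explicit
bound of order $m^2\log m$ in 1999 \cite{lenstra}. However, the number of roots
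in the known examples grows only linearly with $m$. So even the order of
magnitude in the $p$-adic version of Descartes' Rule has been in doubt.

\begin{nota}
Throughout, $K$ is a finite extension of $\Q_p$ with ramification index $e$
and residue field of cardinality $q$. We let $w$ be the number of roots of
unity in $K$. Thus $w/(q-1)$ is the number of roots of unity in $K$ whose order
is a power of $p$. We view $K$ inside $\Cp$, with the valuation
$\ord:\Cp^*\to\Q$ normalized by $\ord p=1$, and we write
\[ D(c,\rho):=\{x\in\Cp \mid \ord(x-c)\geq\rho\}. \]
An {\bf $m$-nomial} is a nonzero univariate polynomial with at most $m$ terms.
Roots are counted with multiplicity unless we say otherwise.
\end{nota}

\begin{dfn}
Let $\cN_K(m)$ (resp.\ $\cN'_K(m)$) be the largest number of roots (resp.\
simple roots) in $K^*$ of an $m$-nomial in $K[x]$.
\end{dfn}

\begin{prob}
Determine $\cN_K(m)$. In particular, for fixed $K$, does it grow linearly in
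$m$, as its real counterpart does?
\end{prob}

The growth turns out to be quadratic for every $K$, and for large $p$ there is
an exact formula.

\begin{thm}\label{thm:exact}
For every $K$ and every $m\geq2$ there is an $m$-nomial in $\Z[x]$ with at
least $w\binom m2$ simple roots in $K^*$. Furthermore, if $p\geq m+e$ then
\[ \cN'_K(m)=\cN_K(m)=(q-1)\binom m2 . \]
\end{thm}

\begin{rem}
We know of no earlier determination of $\cN_K(m)$ with $m\geq4$, for any $K$,
and of no earlier superlinear lower bound for a fixed $K$. For $m=4,5,10$ and
$p\geq m+e$, the results recalled in section \ref{sub:rel} place
$\cN_K(m)/(q-1)$ in the intervals $[5,7]$, $[7,13]$, and $[17,73]$. The true
values are $6$, $10$, and $45$. $\diamond$
\end{rem}

Our second theorem says that the same examples are asymptotically optimal over
every $p$-adic field, however small $p$ is and however ramified $K$ is.

\begin{thm}\label{thm:asymp}
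For every $K$ there is a constant $C_K$ such that, for all $m\geq2$,
\[ w\binom m2\leq\cN'_K(m)\leq\cN_K(m)\leq w\binom m2+C_K\,m\log m . \]
In particular, as $m\to\infty$, we have $\cN_{\Q_2}(m)\sim m^2$, and
$\cN_{\Q_p}(m)\sim\frac{p-1}{2}m^2$ for odd $p$.
\end{thm}

Some error term is needed here, and the hypothesis on $p$ in theorem
\ref{thm:exact} cannot simply be dropped. Both facts follow from an exact count
in a larger range of $m$.

\begin{thm}\label{thm:unram}
If $p$ is odd, $e=1$, and $2\leq m\leq p^2-2$, then
\[ \cN'_K(m)=\cN_K(m)
   =(q-1)\left(\binom m2+\left\lfloor\frac mp\right\rfloor\right). \]
For instance, $\cN_{\Q_3}(m)$ equals $2,8,14,22,34,46$ for $m=2,\ldots,7$.
\end{thm}

Our method comes from the work of Li, Rojas, and Wang on real trinomial systems
\cite[sec.\ 3]{lrw}. They count the roots of a sum by repeatedly dividing by a
summand, differentiating until that summand disappears, and applying Rolle's
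Theorem. This extends the classical proof of Descartes' Rule to summands that
are not monomials.

On a real interval each derivative costs at most one root. Over $K$, the roots
of an $m$-nomial occupy up to $(q-1)(m-1)$ separate discs, and a derivative can
cost a root in each of them. This suggests the total
$(q-1)((m-1)+\cdots+2+1)$. Our main observation is that all these losses can
occur together. If the exponents form a tower $a_{i+1}=a_i+hp^{a_i}$, then one
step of division and differentiation is $p$-adically very close to the
substitution $x\mapsto px$. The $m-1$ conditions that $f$ be small at
$1,p,\ldots,p^{m-2}$ then force clusters of $m-1,m-2,\ldots,1$ roots near these
points.

\subsection{Important Earlier Results}\label{sub:rel}

The basic general estimate is the following.

\begin{len}[\cite{lenstra}]
For $m\geq2$ and $t:=m-1$ we have
\[ \cN_K(m)\leq1.582\,t^2(q-1)\left(1+e\log_p\frac{et}{\log p}\right). \]
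\end{len}

Lenstra also showed that $\cN_{\Q_2}(3)=6$. His general bound multiplies the
number of discs that can contain a root by a bound for the number of roots in
one disc. For fixed $K$, the logarithm can be removed by passing to smaller
discs and using van der Poorten's estimate for the zeros of $p$-adic
exponential polynomials \cite{vdp}. So the real gap was between $m$ and $m^2$.
The closest earlier work known to us is due to Avenda\~no and Krick, who used
generalized Vandermonde determinants.

\begin{ak}[\cite{ak}]
Let $m\geq2$. If $p$ is odd then $\cN_K(m)\geq(2m-3)(q-1)$. If $p\geq m+e$ then
$\cN_K(m)\leq(m^2-3m+3)(q-1)$.
\end{ak}

These two bounds agree exactly when $m\leq3$. The first three exponents of our
tower, $0$, $h$, and $h(1+p^h)$, have the same shape as those of the extremal
trinomials in \cite{ak}. For bounds on systems over local fields, and their
connections with complexity theory, see \cite{rojas,pr}. Lenstra's work is
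mentioned in \cite{lrw} in connection with a possible extension to systems, but
the optimality of the univariate bound is not considered there.

Two of our tools have older sources. The estimate in lemma \ref{lem:rolle}
follows the standard treatment of $p$-adic exponential polynomials \cite{vdp},
with the number of terms replaced by a smaller quantity that we call the depth.
Also, the use of Wronskians to organize repeated division and differentiation
goes back to Frobenius and P\'olya. It was applied to real root counting in
\cite{vv,kpt} and to $p$-adic differential equations in \cite{dr}. We prove
what we need of both tools, and assume only textbook $p$-adic analysis
\cite[ch.\ 5--6]{robert}.

\subsection{Organization of the Proofs}

Section \ref{sec:back} sets up the induction and, as a warm-up, bounds
$\cN_K(m)$ when $e<p-1$. Section \ref{sec:tower} constructs our examples and
proves theorem \ref{thm:exact}. A second look at the same examples gives
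theorem \ref{thm:unram} in section \ref{sec:unram}. Theorem \ref{thm:asymp} is
proved in section \ref{sec:wronsk}, where we run the induction again with whole
residue classes of exponents as the summands.

\section{Ties, Depth, and the Case of Small Ramification}\label{sec:back}

Let $s_p(j)$ be the sum of the base $p$ digits of $j$. Legendre's formula says
that
\begin{equation}\label{eq:leg}
\ord j!=\frac{j-s_p(j)}{p-1},\qquad\text{so}\qquad
\ord j!\leq\frac{j-1}{p-1}\quad\text{for }j\geq1 .
\end{equation}
For $r>\frac1{p-1}$, the exponential series is an analytic isomorphism from the
additive group $D(0,r)$ onto the multiplicative group $D(1,r)$. In particular,
$D(1,r)$ is then torsion-free. We will count zeros with the following standard
fact.

\begin{npt}
Let $E(z)=\sum_{j\geq0}\beta_jz^j$ be a nonzero power series over $\Cp$, and
let $r\in\R$ satisfy $\ord\beta_j+jr\to\infty$. Let $j_-$ and $j_+$ be the
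first and last indices minimizing $\ord\beta_j+jr$. Then $E$ has exactly $j_+$
zeros in $D(0,r)$, and exactly $j_+-j_-$ of them have valuation $r$. If all
$\beta_j$ lie in $\Q_p$ and $j_+-j_-=1$, then the zero of valuation $r$ is
simple and lies in $\Q_p$.
\end{npt}

\begin{dfn}
Let $f=\sum_{i=0}^{m-1}c_ix^{a_i}$, with all $c_i\in\Cp^*$ and
$a_0<\cdots<a_{m-1}$. A real number $\nu$ is a {\bf tie} of $f$ iff
$\min_i(\ord c_i+a_i\nu)$ is attained at least twice. Put
$\theta:=x\frac{d}{dx}$, $f_0:=f$, and
\[ f_{k+1}:=x^{a_k+1}\left(\frac{f_k}{x^{a_k}}\right)'=(\theta-a_k)f_k
   \qquad(0\leq k\leq m-2). \]
The {\bf depth} $d_f(\nu)$ is the least $k$ such that $\nu$ is not a tie of
$f_k$.
\end{dfn}

Explicitly, $f_k=\sum_{i\geq k}c_i\prod_{l<k}(a_i-a_l)\,x^{a_i}$. So $f_k$ has
exactly $m-k$ terms, and $d_f(\nu)\leq m-1$. The same formula shows that, for
$x_0\in\Cp^*$ and integers $l\geq0$ and $P\geq1$,
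\begin{equation}\label{eq:inv}
d_{f(x_0x)}(0)=d_f(\ord x_0)\qquad\text{and}\qquad
d_{x^lf(x^P)}(0)=d_f(0).
\end{equation}
Note also that the valuation of any nonzero root of $f$ is a tie of $f$.

\begin{lemma}\label{lem:depth}
Suppose $f$ has exactly $m$ terms. Then $f$ has at most $m-1$ ties. If they are
listed as $\nu_1,\nu_2,\ldots$ in order of non-increasing depth, then
$d_f(\nu_i)\leq m-i$. In particular, $\sum_{\nu\in\R}d_f(\nu)\leq\binom m2$.
\end{lemma}

\begin{proof}
The ties of $f_k$ are the corners of the minimum of $m-k$ affine functions with
distinct slopes, so there are at most $m-k-1$ of them. If $d_f(\nu_i)=k$, then
$k\geq1$ and $\nu_1,\ldots,\nu_i$ are all ties of $f_{k-1}$. Hence $i\leq m-k$.
Finally, a number that is not a tie of $f$ has depth $0$.
\end{proof}

For $r>\frac1{p-1}$ and integers $j,k\geq0$, define
\[ \lambda_r(j):=jr-\ord j!\qquad\text{and}\qquad
   N_r(k):=\max\Bigl\{j \Bigm| \lambda_r(j)\leq
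   \max_{0\leq i\leq k}\lambda_r(i)\Bigr\}. \]
With $\delta:=r-\frac1{p-1}$, formula \eqref{eq:leg} gives
$\lambda_r(j)=\delta j+\frac{s_p(j)}{p-1}$. So $N_r$ is finite and
non-decreasing, $N_r(0)=0$, and
\begin{equation}\label{eq:N}
k\leq N_r(k)\leq k+\frac{1+\log_pk}{\delta}\qquad(k\geq1).
\end{equation}
The next lemma takes the place of $k$ applications of Rolle's Theorem.

\begin{lemma}\label{lem:rolle}
Let $f\in\Cp[x]$ be nonzero, $x_0\in\Cp^*$, $r>\frac1{p-1}$, and
$k:=d_f(\ord x_0)$. Then $f$ has at most $N_r(k)$ roots in $x_0D(1,r)$.
\end{lemma}

\begin{proof}
Put $\mu_j:=(\theta^jf)(x_0)$, so that $f(x_0\exp z)=\sum_j\mu_jz^j/j!$ on
$D(0,r)$. Choose $i\leq k$ with
$\ord\mu_i=\min\{\ord\mu_0,\ldots,\ord\mu_k\}$.

We have $f_k=H(\theta)f$, where $H(X):=\prod_{l<k}(X-a_l)\in\Z[X]$ is monic of
degree $k$. Hence $\ord f_k(x_0)\geq\ord\mu_i$. Since $\ord x_0$ is not a tie
of $f_k$, exactly one term of $f_k(x_0)$ has least valuation. So
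$f_k(x_0)\neq0$, and thus $\mu_i\neq0$. Moreover, for $Q\in\Z[X]$ the operator
$Q(\theta)$ multiplies each term by an integer, so
\[ \ord\,(Q(\theta)f_k)(x_0)\geq\ord f_k(x_0)\geq\ord\mu_i . \]
Now, given $j\geq0$, write $X^j=QH+R$ in $\Z[X]$ with $\deg R<k$. Then
$\mu_j=(Q(\theta)f_k)(x_0)+(R(\theta)f)(x_0)$, and therefore
$\ord\mu_j\geq\ord\mu_i$.

It follows that any $j$ minimizing $\ord\mu_j+\lambda_r(j)$ satisfies
$\lambda_r(j)\leq\lambda_r(i)$, and so $j\leq N_r(k)$. The Newton Polygon
Theorem finishes the proof.
\end{proof}

\begin{prop}\label{prop:warm}
If $e<p-1$ then $\cN_K(m)\leq(q-1)\sum_{k=1}^{m-1}N_{1/e}(k)$.
\end{prop}

\begin{proof}
The elements of $K^*$ of a given valuation $\nu$ are covered by $q-1$ discs
$x_0D(1,\frac1e)$ with $\ord x_0=\nu$, and $\frac1e>\frac1{p-1}$. By lemmata
\ref{lem:depth} and \ref{lem:rolle}, an $m$-nomial thus has at most
$(q-1)N_{1/e}(m-i)$ roots in $K$ of valuation $\nu_i$. Now sum over $i$.
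\end{proof}

\section{Towers and Interpolation: Proving Theorem \ref{thm:exact}}
\label{sec:tower}

Fix $K$ and $m\geq2$, and put $t:=m-1$ and $L:=m+w$. Choose a multiple $h$ of
$w$ such that $h>Lt^2$ and $h/w$ is prime to $p$. Define
\[ a_0:=0,\qquad a_{i+1}:=a_i+hp^{a_i}\qquad(0\leq i\leq t), \]
and, for $0\leq i\leq t$,
\[ \eps_i:=p^{a_i},\qquad
   b_i:=\frac{a_m-a_i}{h}=\eps_i+\eps_{i+1}+\cdots+\eps_t . \]
Our example is the $m$-nomial $f=\sum_{i=0}^tc_ix^{a_i}\in\Q[x]$ determined by
\begin{equation}\label{eq:interp}
f(p^n)=p^{L(t-n)^2}\qquad(0\leq n\leq t).
\end{equation}
It exists and is unique because $f(p^n)=\sum_ic_i\eps_i^n$ and the $\eps_i$ are
distinct.

The operator $(a_m-\theta)/h$ multiplies $x^{a_i}$ by $b_i$, while the
substitution $x\mapsto px$ multiplies it by $\eps_i$. We first show that the
difference is negligible, even though the $c_i$ may have large denominators.

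\begin{lemma}\label{lem:moments}
For all integers $n,j\geq0$ we have
\[ \ord\sum_{i=0}^tc_i\eps_i^nb_i^j=L\max\{t-n-j,0\}^2 . \]
\end{lemma}

\begin{proof}
Write $M_n:=\sum_ic_i\eps_i^n$. By \eqref{eq:interp}, $M_0,\ldots,M_t$ are
integers and $M_t=1$. The sequence $(M_n)$ satisfies the linear recurrence with
characteristic polynomial $\prod_{i=0}^t(X-\eps_i)\in\Z[X]$. Since $\eps_0=1$,
and $a_i\geq h$ for $i\geq1$, this polynomial is congruent to $X^{t+1}-X^t$
modulo $p^h$. So all the $M_n$ are integers, and $M_n\equiv1\pmod{p^h}$ for
$n\geq t$. Therefore
\begin{equation}\label{eq:M}
\ord M_n=L\max\{t-n,0\}^2<h\qquad\text{for all }n\geq0 .
\end{equation}

Next, let $Q_i(X):=\prod_{l\neq i}(X-\eps_l)$. Then
$c_iQ_i(\eps_i)=\sum_lc_lQ_i(\eps_l)$ is an integer combination of
$M_0,\ldots,M_t$, and hence an integer. As
$\ord(\eps_i-\eps_l)=\min\{a_i,a_l\}\leq a_i$ for $l\neq i$, we get
$\ord c_i\geq-ta_i$. On the other hand, $b_i\equiv\eps_i\pmod{p^{a_{i+1}}}$. So
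\[ \ord\bigl(c_i\eps_i^n(b_i^j-\eps_i^j)\bigr)\geq a_{i+1}-ta_i
   \geq h(1+a_i)-ta_i\geq h , \]
where we used $p^{a_i}\geq1+a_i$ and $h\geq t$. Thus the sum in the lemma
differs from $M_{n+j}$ by a number of valuation at least $h$, and
\eqref{eq:M} gives the result.
\end{proof}

For $1\leq k\leq t$ define
\[ E_k(z):=\sum_{i=0}^tc_i\eps_i^{t-k}\exp(b_iz)\in\Q[[z]] . \]
Whenever $\ord(z/h)>\frac1{p-1}$, the definition of $b_i$ gives
\begin{equation}\label{eq:sub}
f\bigl(p^{t-k}\exp(-z/h)\bigr)=\exp(-a_mz/h)\,E_k(z).
\end{equation}
By lemma \ref{lem:moments}, the coefficient of $z^j$ in $E_k$ has valuation
\begin{equation}\label{eq:gamma}
\gamma_j=L\max\{k-j,0\}^2-\ord j!\,.
\end{equation}

\begin{lemma}\label{lem:cluster}
The series $E_k$ has $k$ simple zeros in $p^L\Z_p$.
\end{lemma}

\begin{proof}
For $1\leq j\leq k$ put
$\sigma_j:=\gamma_{j-1}-\gamma_j=L(2k-2j+1)+\ord j$. Since $0\leq\ord j<L$, we
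have $\sigma_1>\cdots>\sigma_k\geq L$. For $j>k$ we have
\[ \gamma_k-\gamma_j\leq\ord j!<j\leq(k+1)(j-k)\leq L(j-k). \]
Fix $i\in\{1,\ldots,k\}$ and let $r:=\sigma_i$. The sequence $\gamma_j+jr$
tends to infinity. For $1\leq j\leq k$, its increment from $j-1$ to $j$ is
$\sigma_i-\sigma_j$. For $j>k$, its value exceeds $\gamma_k+kr$ by the last
display. So it is minimal exactly at $j=i-1$ and $j=i$. By the Newton Polygon
Theorem, $E_k$ has a simple zero in $\Q_p$ of valuation $\sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Each zero $z$ from lemma \ref{lem:cluster} satisfies
$\ord(z/h)\geq L-\ord w\geq2$. By \eqref{eq:sub}, $f$ therefore has $k$ simple
roots in $p^{t-k}(1+p^2\Z_p)$. Letting $k$ run from $1$ to $t$, we obtain
$\binom m2$ simple roots in the torsion-free group $p^{\Z}(1+p^2\Z_p)$.

Every $a_i$ is divisible by $w$, so $f(\zeta x)=f(x)$ for every root of unity
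$\zeta\in K$. Distinct roots of unity lie in distinct cosets of a torsion-free
subgroup of $K^*$. Hence $f$ has at least $w\binom m2$ simple roots in $K^*$,
and clearing denominators proves the first assertion.

Now suppose $p\geq m+e$. Then $e<p-1$ and $m<p$. For $j<p$ we have
$\lambda_{1/e}(j)=j/e$. For $j\geq p$, \eqref{eq:leg} gives
\[ \lambda_{1/e}(j)\geq\frac je-\frac{j-1}{p-1}\geq\frac pe-1\geq\frac me . \]
So $N_{1/e}(k)=k$ for all $k\leq m-1$, and proposition \ref{prop:warm} yields
$\cN_K(m)\leq(q-1)\binom m2$. Since $w\geq q-1$, this matches the lower bound.
\end{proof}

\begin{rem}
The degree of $f$ is a tower of exponentials whose height grows with $m$. We do
not know how small the degree of an $m$-nomial with quadratically many roots in
$K$ can be. $\diamond$
\end{rem}

\section{A Closer Look at Unramified Fields}\label{sec:unram}

Once $m\geq p$, the factorials in lemma \ref{lem:rolle} leave room for an extra
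root in some discs. Our examples already have these roots.

\begin{proof}[Proof of Theorem \ref{thm:unram}]
Write $\lambda:=\lambda_1$. For $0\leq j<p^2$ we have
$\lambda(j)=j-\lfloor j/p\rfloor$. So for $1\leq j<p^2$, the difference
$\lambda(j)-\lambda(j-1)$ is $0$ if $p\mid j$, and $1$ otherwise. For
$j\geq p^2$, \eqref{eq:leg} gives
\[ \lambda(j)\geq j-\frac{j-1}{p-1}\geq p^2-p-1>\lambda(p^2-3). \]
Consequently, for $1\leq k\leq p^2-3$, we have $N_1(k)=k+1$ if $p\mid k+1$, and
$N_1(k)=k$ otherwise. Exactly $\lfloor m/p\rfloor$ of the numbers
$k\in\{1,\ldots,m-1\}$ satisfy $p\mid k+1$. So the upper bound follows from
proposition \ref{prop:warm}.

For the lower bound, keep the notation of section \ref{sec:tower}. Since $p$ is
odd, $D(1,1)$ is torsion-free. So $w=q-1$, and $h$ is prime to $p$. Suppose
$1\leq k\leq t$ and $p\mid k+1$, and consider the sequence $\gamma_j+j$. It
decreases strictly for $0\leq j\leq k$, because every $\sigma_j$ exceeds $1$.
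For $j\geq k$ it equals $\lambda(j)$, by \eqref{eq:gamma}. By the first
paragraph, it is thus minimal exactly at $j=k$ and $j=k+1$.

So $E_k$ has a simple zero in $\Q_p$ of valuation $1$, in addition to the zeros
from lemma \ref{lem:cluster}. By \eqref{eq:sub}, $f$ then has
$\binom m2+\lfloor m/p\rfloor$ simple roots in the torsion-free group
$p^{\Z}(1+p\Z_p)$. Multiplying by the $q-1$ roots of unity of $K$, as before,
completes the proof.
\end{proof}

\section{Wronskians and Roots of Unity: Proving Theorem \ref{thm:asymp}}
\label{sec:wronsk}

When $e\geq p-1$, the disc $D(1,\frac1e)$ contains nontrivial roots of unity,
which need not lie in $K$. Counting all the roots of $f$ in that disc would
give the wrong leading constant. We will instead pass from $f$ to a Wronskian
whose roots are permuted by these roots of unity, and then divide by the
symmetry.

In this section $m\geq2$, and all implied constants depend only on $K$. We
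write $Z(g;c,\rho)$ for the number of roots of $g$ in $D(c,\rho)$.

Let us first recall the Gauss valuations. Let $c\in\Cp$ and let $\rho>0$ be
irrational. No $x\in\Cp$ has $\ord(x-c)=\rho$. So every nonzero $S\in\Cp(x)$
has a Laurent expansion $\sum_{j\in\Z}\beta_j(x-c)^j$, valid when $\ord(x-c)$
is close to $\rho$. The formula
\[ v_{c,\rho}(S):=\min_j(\ord\beta_j+j\rho) \]
defines a valuation on $\Cp(x)$. The minimum is attained at a single $j$, the
{\bf index} of $S$, which equals the number of zeros minus the number of poles
of $S$ in $D(c,\rho)$. For a polynomial $g=\beta\prod_\alpha(x-\alpha)$ we have
\begin{equation}\label{eq:gauss}
v_{c,\rho}(g)=\ord\beta+\sum_\alpha\min\{\ord(\alpha-c),\rho\}.
\end{equation}
Hence, for irrational $\rho'>\rho$,
\begin{equation}\label{eq:jensen}
Z(g;c,\rho')\leq\frac{v_{c,\rho'}(g)-v_{c,\rho}(g)}{\rho'-\rho}
\leq Z(g;c,\rho).
\end{equation}

Now fix $s\geq1$ so large that $\rho_*:=\frac1{p^{s-1}(p-1)}\leq\frac1e$. Put
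$P:=p^s$, let $U\subset\Cp$ be the group of $P$-th roots of unity, and let
$G:=K\cap D(1,\frac1e)$ be the group of principal units of $K$. Both $U$ and
$G$ lie in $D(1,\rho_*)$. Fix irrational numbers $\rho_1,\rho_2$ with
\[ \rho_*/p<\rho_1<\rho_2<\rho_* , \]
and put $r:=P\rho_1>\frac1{p-1}$. If $0<\rho\leq\frac1{p-1}$, the binomial
theorem shows that $x\mapsto x^p$ maps $D(1,\rho)$ into $D(1,p\rho)$. Using
this $s$ times, we see that $x\mapsto x^P$ maps $D(1,\rho_1)$ into $D(1,r)$.

\begin{dfn}
Group the terms of a nonzero $g\in\Cp[x]$ according to the classes of their
exponents modulo $P$. The resulting nonzero polynomials $x^lA(x^P)$, with
$0\leq l<P$, are the {\bf parts} of $g$.
\end{dfn}

\begin{lemma}\label{lem:parts}
Let $g\in\Cp[x]$ have exactly $T\geq1$ terms, and let $\tilde g$ be a part of
$g$. Then:
\begin{enumerate}
\item $v_{1,\rho_2}(g)\leq v_{1,\rho_2}(\tilde g)+s$.
\item $Z(\tilde g;1,\rho_1)\leq P\,N_r(d_{\tilde g}(0))$.
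\item $Z(g;1,\rho_2)=O(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tilde g=x^lA(x^P)$, so that
$\tilde g(x)=P^{-1}\sum_{\zeta\in U}\zeta^{-l}g(\zeta x)$. Since
$U\subset D(1,\rho_2)$, formula \eqref{eq:gauss} shows that $v_{1,\rho_2}$
takes the same value on $g(\zeta x)$ as on $g$. This gives (1).

The map $x\mapsto x^P$ is at most $P$-to-one. It sends the roots of $\tilde g$
in $D(1,\rho_1)$ to roots of $A$ in $D(1,r)$ of the same multiplicity. So (2)
follows from lemma \ref{lem:rolle} and \eqref{eq:inv}.

For (3), choose the part $\tilde g$ with $v_{1,\rho_1}(\tilde g)$ least. Then
$v_{1,\rho_1}(g)\geq v_{1,\rho_1}(\tilde g)$. Together with (1) and
\eqref{eq:jensen}, this gives
$Z(g;1,\rho_2)\leq Z(\tilde g;1,\rho_1)+s/(\rho_2-\rho_1)$. Now apply (2) and
\eqref{eq:N}.
\end{proof}

We next divide and differentiate with polynomials in place of monomials. Let
$g_1,\ldots,g_n\in\Cp[x]$ be linearly independent, and let $V_i$ be the span of
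$g_1,\ldots,g_i$, with $V_0=\{0\}$. Define
\[ \Lambda_0g:=g,\qquad u_i:=\Lambda_{i-1}g_i,\qquad
   \Lambda_ig:=u_i\left(\frac{\Lambda_{i-1}g}{u_i}\right)'
   \qquad(1\leq i\leq n). \]
By induction, $u_i\neq0$, and $\Lambda_i$ is a monic linear differential
operator of order $i$ whose kernel in $\Cp(x)$ is $V_i$. There is only one such
operator. So, writing $W$ for the Wronskian determinant,
\begin{equation}\label{eq:wr}
\Lambda_ig=\frac{W(g_1,\ldots,g_i,g)}{W(g_1,\ldots,g_i)}
\qquad\text{and}\qquad W(g_1,\ldots,g_n)=u_1\cdots u_n .
\end{equation}
The following lemma says that $u_i$ roughly measures the distance from $g_i$ to
$V_{i-1}$.

\begin{lemma}\label{lem:dist}
Suppose $n\leq P$ and that $g_1,\ldots,g_n$ together involve at most $m$
exponents. Let $1\leq i\leq n$, let $c\in\Cp$, and let $\rho>0$ be irrational.
\begin{enumerate}
\item Every $g\in g_i+V_{i-1}$ satisfies
      $v_{c,\rho}(u_i)\geq v_{c,\rho}(g)-P\rho$.
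\item If $D(c,\rho)\subseteq D(1,\rho_2)$, then some $g\in g_i+V_{i-1}$
      satisfies $v_{c,\rho}(u_i)\leq v_{c,\rho}(g)+O(\log m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v:=v_{c,\rho}$. Termwise differentiation gives $v(S')\geq v(S)-\rho$ for
every rational function $S$. So $v(\Lambda_kg)\geq v(\Lambda_{k-1}g)-\rho$ for
all $k$. Since $u_i=\Lambda_{i-1}g$ for every $g\in g_i+V_{i-1}$, assertion (1)
follows.

For (2), let $1\leq k<i$ and $g\in g_i+V_{i-1}$. Put $S:=\Lambda_{k-1}g/u_k$,
and let $\beta_0$ be the constant term of its Laurent expansion. By
\eqref{eq:wr},
\[ S-\beta_0=\frac{\Lambda_{k-1}(g-\beta_0g_k)}{u_k}
   =\frac{W(g_1,\ldots,g_{k-1},g-\beta_0g_k)}{W(g_1,\ldots,g_k)} . \]
Both Wronskians are nonzero. By multilinearity each has at most $m^P$ terms,
since a Wronskian of monomials is a monomial or zero. So by lemma
\ref{lem:parts}(3), the index $j$ of $S-\beta_0$ satisfies $|j|=O(m^P)$. Also
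$j\neq0$, as we have removed the constant term. Hence $\ord j=O(\log m)$. The
coefficient of $(x-c)^{j-1}$ in $S'$ shows that
$v(S')\leq v(S-\beta_0)+\ord j-\rho$. Multiplying by $u_k$, we obtain
\[ v(\Lambda_kg)\leq v\bigl(\Lambda_{k-1}(g-\beta_0g_k)\bigr)+O(\log m). \]
Start with $g=g_i$ and apply this for $k=i-1,\ldots,1$, replacing $g$ by
$g-\beta_0g_k$ after each step. There are fewer than $P$ steps, so (2) follows.
\end{proof}

We can now prove a counterpart of lemma \ref{lem:rolle} that counts only the
roots lying in $K$.

\begin{lemma}\label{lem:units}
Let $f\in\Cp[x]$ be an $m$-nomial with parts $g_1,\ldots,g_n$. Then the number
of roots of $f$ in $G$ is at most
\[ \frac{w}{q-1}\sum_{i=1}^nd_{g_i}(0)+O(\log m). \]
\end{lemma}

\begin{proof}
The parts are linearly independent and $n\leq P$. Put
$\Delta:=W(g_1,\ldots,g_n)$, which is a nonzero polynomial.

\smallskip\noindent
{\bf Step 1: $\Delta$ has few roots in $D(1,\rho_2)$.}
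Every $g\in g_i+V_{i-1}$ has $g_i$ as one of its parts. So lemmata
\ref{lem:dist}(2) and \ref{lem:parts}(1) give
$v_{1,\rho_2}(u_i)\leq v_{1,\rho_2}(g_i)+O(\log m)$. Lemma \ref{lem:dist}(1)
gives $v_{1,\rho_1}(u_i)\geq v_{1,\rho_1}(g_i)-P\rho_1$. Subtracting, summing
over $i$, and using \eqref{eq:wr} and \eqref{eq:jensen}, we get
\[ Z(\Delta;1,\rho_2)\leq\sum_{i=1}^nZ(g_i;1,\rho_1)+O(\log m). \]
By lemma \ref{lem:parts}(2) and \eqref{eq:N}, it follows that
\begin{equation}\label{eq:big}
Z(\Delta;1,\rho_2)\leq P\sum_{i=1}^nd_{g_i}(0)+O(\log m).
\end{equation}

\smallskip\noindent
{\bf Step 2: Roots of $f$ in a small disc force roots of $\Delta$ nearby.}
Since $G$ is compact and $U$ is finite, we can fix irrational numbers
$\tau_2>\tau_1>\frac1e$, depending only on $K$, such that
\begin{itemize}
\item[(a)] $\ord(\zeta-y)<\tau_1$ for all $\zeta\in U\setminus K$ and
           $y\in G$, and
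\item[(b)] the interval $[\tau_1,\tau_2]$ contains no element of $\frac1e\Z$.
\end{itemize}
Fix a finite set $C\subset G$ such that the discs $D(c,\tau_2)$, $c\in C$, are
disjoint and cover $G$. By (b), the larger discs $D(c,\tau_1)$ are also
disjoint. They all lie in $D(1,\rho_2)$.

Since $f=g_1+\cdots+g_n$, the sequence $f,g_2,\ldots,g_n$ also has Wronskian
$\Delta$. Let $\Delta=f\,\hat u_2\cdots\hat u_n$ be the corresponding
factorization \eqref{eq:wr}. Fix $c\in C$ and $i\geq2$, and let $g$ be the
polynomial that lemma \ref{lem:dist}(2) provides for $\hat u_i$ on
$D(c,\tau_1)$. Then
\begin{align*}
v_{c,\tau_1}(\hat u_i)&\leq v_{c,\tau_1}(g)+O(\log m)\\
 &\leq v_{c,\tau_2}(g)+O(\log m)\leq v_{c,\tau_2}(\hat u_i)+O(\log m).
\end{align*}
Here the second inequality comes from \eqref{eq:gauss} and the third from lemma
\ref{lem:dist}(1). Summing over $i\geq2$ gives
\[ v_{c,\tau_2}(f)-v_{c,\tau_1}(f)\leq
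   v_{c,\tau_2}(\Delta)-v_{c,\tau_1}(\Delta)+O(\log m). \]
So by \eqref{eq:jensen},
\begin{equation}\label{eq:small}
Z(f;c,\tau_2)\leq Z(\Delta;c,\tau_1)+O(\log m).
\end{equation}

\smallskip\noindent
{\bf Step 3: Dividing by the symmetry.}
All the exponents of $\Delta$ are congruent modulo $P$, because this holds for
each $g_i$. Hence $Z(\Delta;\zeta c,\tau_1)=Z(\Delta;c,\tau_1)$ for all
$\zeta\in U$.

The discs $D(\zeta c,\tau_1)$, indexed by $(\zeta,c)\in U\times C$, lie in
$D(1,\rho_2)$. We claim that they cover no point more than $w/(q-1)$ times.
Indeed, if the discs of $(\zeta,c)$ and $(\zeta',c')$ meet, then
$\ord(\zeta'/\zeta-c/c')\geq\tau_1$, and so $\zeta'/\zeta\in U\cap K$ by (a).
For a given $(\zeta,c)$ this leaves at most $w/(q-1)$ choices of $\zeta'$. Each
of them allows at most one $c'$, since the discs $D(c',\tau_1)$ are disjoint.
This proves the claim, and therefore
\[ P\sum_{c\in C}Z(\Delta;c,\tau_1)\leq\frac{w}{q-1}\,Z(\Delta;1,\rho_2). \]
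To finish, sum \eqref{eq:small} over the $O(1)$ elements of $C$, and apply the
last inequality and \eqref{eq:big}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
The lower bound is part of theorem \ref{thm:exact}. For the upper bound, let
$f\in K[x]$ be an $m$-nomial whose parts $g_1,\ldots,g_n$ have exactly
$m_1,\ldots,m_n$ terms. The elements of $K^*$ of a given valuation
$\nu\in\frac1e\Z$ form $q-1$ cosets $x_0G$. Applying lemma \ref{lem:units} to
each $f(x_0x)$, and using \eqref{eq:inv}, we see that $f$ has at most
\[ w\sum_{i=1}^nd_{g_i}(\nu)+O(\log m) \]
roots in $K$ of valuation $\nu$. Only the ties of $f$ can occur as such
valuations, and there are fewer than $m$ of them. So by lemma \ref{lem:depth},
applied to each $g_i$, the number of roots of $f$ in $K^*$ is at most
\[ w\sum_{i=1}^n\binom{m_i}2+O(m\log m)\leq w\binom m2+O(m\log m), \]
since $m_1+\cdots+m_n\leq m$. The last assertion follows because $\Q_2$
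contains $2$ roots of unity, and $\Q_p$ contains $p-1$ when $p$ is odd.
\end{proof}

\begin{rem}
Our examples have many $p$-adic roots, but we do not claim that these roots lie
in a fixed number field. Over $\Q$, or any number field with a real embedding,
Descartes' Rule gives a linear bound. We do not know whether a linear bound
holds over every number field. $\diamond$
\end{rem}

\end{document}
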